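\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\mid}{\,|\,}
\newcommand{\EEx}{\hfill $\Diamond$}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Universal Lower Bound on the Scaling Exponent of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goli, Hassani and Urbanke showed that, over any binary memoryless
symmetric channel $W$ with $0<I(W)<1$, a polar code of length $N$
whose union bound on the block error probability is small has rate
$R<I(W)-\alpha N^{-1/\mu}$, where $\mu\geq 3.553$. Their proof
relies on a computer analysis of polynomials of degree $512$ and
higher. We give a proof that can be checked by hand. It uses the
two-term test function $4v^{3/4}-v$, where $v=4h(1-h)$ and $h$ is
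the entropy of the channel, and it yields $\mu=32/9>3.555$. With one
coefficient changed, the same argument yields $\mu=3.58$, and so it
also covers the later bound $3.579$ of Hassani, Alishahi and Urbanke.
\end{abstract}

\section{Introduction}
Ar\i kan's polar codes \cite{Ari09} attain the capacity $I(W)$ of
every binary memoryless symmetric (BMS) channel $W$ under successive
cancellation (SC) decoding. At a fixed rate $R<I(W)$, their error
probability decays roughly like $2^{-\sqrt N}$ in the block-length
$N$ \cite{AT09}.

If the error probability is fixed instead, one asks for the exponent
$\mu$ at which the gap $I(W)-R$ closes like $N^{-1/\mu}$. For the
binary erasure channel (BEC), numerical work gives
$\mu\approx3.627$ \cite{KMTU10}. An analytic estimate corresponding
to $\mu\approx3.589$ appears in \cite{HAU10}, but it is specific to
the BEC and averages over the erasure probability. For arbitrary BMS
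channels, with the union bound as the measure of reliability, Goli,
Hassani and Urbanke \cite{GHU12} proved $\mu\geq3.553$. Hassani,
Alishahi and Urbanke \cite{HAU14} carried the same method to
$\mu\geq3.579$, the best universal lower bound that we know of. Both
proofs are computer-assisted. In the other direction, the bound
$\mu\leq4.714$ of \cite{MHU16} was lowered to $4.63$ in \cite{WLVG22}.

The purpose of this paper is to prove the theorem of \cite{GHU12}
briefly and without a computer. We first fix the notation and record
the two standard facts, \eqref{HE} and \eqref{split}, that the proof
uses.

\subsection{Preliminaries}
For a BMS channel $W:\{0,1\}\to\mathcal Y$ with uniform input $X$
and output $Y$, the entropy, the Bhattacharyya parameter and the
error probability are
\begin{align*}
H(W)&=H(X\mid Y)=1-I(W),\\
Z(W)&=\sum_{y\in\mathcal Y}\sqrt{W(y\mid0)W(y\mid1)},\\
E(W)&=\frac12\sum_{y\in\mathcal Y}\min\{W(y\mid0),W(y\mid1)\}.
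\end{align*}
They satisfy
\begin{equation}\label{HE}
H(W)\leq Z(W)\leq2\sqrt{E(W)}.
\end{equation}
For the first inequality see \cite{Ari09} or
\cite[Chapter 4]{RiU08}. The second is the Cauchy--Schwarz
inequality, after each product in $Z(W)$ is written as its smaller
factor times its larger factor.

\subsection{Channel transform}
One polarization step turns $W$ into the two BMS channels
\begin{align*}
W^-(y_1,y_2\mid x_1)&=\frac12\sum_{x_2}W(y_1\mid x_1\oplus x_2)W(y_2\mid x_2),\\
W^+(y_1,y_2,x_1\mid x_2)&=\frac12W(y_1\mid x_1\oplus x_2)W(y_2\mid x_2).
\end{align*}
Let $h=H(W)$. The chain rule gives $H(W^+)+H(W^-)=2h$, and the
extremes of information combining \cite[Theorem 4.141]{RiU08} give
$h^2\leq H(W^+)\leq h$. Thus
\begin{equation}\label{split}
H(W^\pm)=h\mp\delta\quad\text{for some }\delta\in[0,h(1-h)].
\end{equation}
The BEC has the largest possible $\delta$, and its two entropies are
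$h^2$ and $2h-h^2$.

\subsection{Polarization process}
Put $W_0=W$, and let $W_{n+1}$ be $W_n^+$ or $W_n^-$ according to an
independent fair coin. Then $W_n$ is a uniform choice among
$N=2^n$ sub-channels $W_N^{(1)},\dots,W_N^{(N)}$. We write
$H_n=H(W_n)$. By \eqref{split}, $\mathbb E[1-H_n]=I(W)$ for all $n$.

\subsection{Polar codes}
The polar code of length $N$ and rate $R$ sends information over the
$NR$ sub-channels with the smallest values of $E(W_N^{(i)})$. Let
$\mathcal I_{N,R}$ be the set of their indices. The block error
probability under SC decoding is at most
$\sum_{i\in\mathcal I_{N,R}}E(W_N^{(i)})$ \cite{Ari09}. As in
\cite{GHU12}, this union bound is our measure of reliability.

\subsection{Main results}
The following is \cite[Theorem 1]{GHU12}, with a slightly larger
exponent.

\begin{theorem}\label{main}
Let $\mu=32/9>3.553$, and let $W$ be a BMS channel with
$0<I(W)<1$. There are $\epsilon,\alpha>0$, determined by $I(W)$
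alone, such that for every $N=2^n$ and every rate $R$, the condition
\begin{equation}\label{sum-eps}
\sum_{i\in\mathcal I_{N,R}}E(W_N^{(i)})\leq\epsilon
\end{equation}
forces
\begin{equation}\label{Rb}
R<I(W)-\alpha N^{-1/\mu}.
\end{equation}
\end{theorem}

Three comments relate the proof to earlier work.

1) The plan is that of \cite{GHU12}: bound
$\mathbb E[H_n(1-H_n)]$ from below by means of a test function for
the BEC, and use its concavity and \eqref{split} to reach all BMS
channels. There, the test function is the eighth iterate of $h(1-h)$
under the BEC recursion, a polynomial of degree $512$. Both its
concavity and the minimum ratio of the ninth iterate to it are
certified by Sturm chains. Our test function is concave by
inspection, and the one inequality it must satisfy is proved in
full in Lemma~\ref{key}.

2) Powers of $h(1-h)$, together with the factors $p$ and $q$ below,
were used for upper bounds in \cite{AT09,HAU10,HAU14}. The use of a
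single approximate eigenfunction, altered near the endpoints, is
found in \cite{MHU16}, again for upper bounds and with a numerically
constructed function. What we add is an explicit function for the
lower bound, and its verification.

3) The passage from $\mathbb E[H_n(1-H_n)]$ to the rate goes in
\cite{GHU12} through a tail bound for $H_n$, a count of sub-channels
and an estimate of the inverse binary entropy function. We replace
these steps by the single inequality \eqref{gap}.

Section~\ref{speed} bounds the speed of polarization,
Section~\ref{proof} deduces Theorem~\ref{main}, and
Section~\ref{open} lists what remains open.

\section{A Universal Lower Bound on the Speed of Polarization}\label{speed}
Let $\lambda=0.823$, and note that
$\lambda>2^{-9/32}=0.8228\ldots$. We show that
$\mathbb E[H_n(1-H_n)]$ decays no faster than $\lambda^n$, treating
one step for the BEC first and general channels afterwards.

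\subsection{Binary erasure channel}
For $h\in[0,1]$ write
\[
v=4h(1-h),\quad p=h(1+h),\quad q=(1-h)(2-h).
\]
Replacing $h$ by $h^2$ turns $v$ into $pv$, and replacing $h$ by
$2h-h^2$ turns $v$ into $qv$. Moreover,
\begin{equation}\label{pq}
p+q=2-\frac v2,\qquad pq=\frac{v(8+v)}{16}.
\end{equation}
Our test function is
\[
g(v)=4v^{3/4}-v,\qquad v\in[0,1].
\]
To see where it comes from, note that one step multiplies $v^{3/4}$,
on average, by about $0.84$ near $h=0$ and by about $0.81$ at
$h=\frac12$. The linear term evens out these factors.

\begin{lemma}\label{key}
For all $h\in[0,1]$,
\[
g(pv)+g(qv)\geq2\lambda g(v).
\]
\end{lemma}
\begin{IEEEproof}
Put $t=v^{1/4}\in[0,1]$ and $S=p^{3/4}+q^{3/4}$. By \eqref{pq},
\begin{equation}\label{reduce}
g(pv)+g(qv)-2\lambda g(v)=\frac{t^3}{2}\,(8S-16\lambda-d),
\end{equation}
where $d=4(1-\lambda)t-t^5=0.708t-t^5$. Since $S\geq0$, it is enough
to show that $(8S)^2\geq(16\lambda+d)^2$.

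We bound the two parts of $S^2=(p^{3/2}+q^{3/2})+2(pq)^{3/4}$
separately. The function $\psi(h)=p^{3/2}$ has
\[
\psi''=6p^{1/2}+\tfrac34p^{-1/2},\qquad
\psi''''=\tfrac9{16}p^{-5/2}>0
\]
for $h>0$, so it lies above its cubic Taylor polynomial at
$\frac12$. As $q^{3/2}=\psi(1-h)$, the odd terms cancel in the sum,
and
\begin{align}
p^{3/2}+q^{3/2}&\geq2\psi(\tfrac12)+\psi''(\tfrac12)(h-\tfrac12)^2\nonumber\\
&=\tfrac{\sqrt3}{8}(13-7t^4).\label{first}
\end{align}
The function $(8+t^4)^{3/4}$ is convex, being the cube of the
$\ell_4$-norm of $(8^{1/4},t)$. It therefore lies above its tangent
at $t=1$, which is $\sqrt3\,(2+t)$. By \eqref{pq},
\begin{equation}\label{second}
2(pq)^{3/4}=\tfrac14t^3(8+t^4)^{3/4}\geq\tfrac{\sqrt3}{8}(4t^3+2t^4).
\end{equation}
Now add \eqref{first} and \eqref{second}, and use
\begin{align*}
0&\leq(t-0.8)^4(15t+8)\\
&=15t^5-40t^4+32t^3-10.24t+3.2768.
\end{align*}
With $1.732<\sqrt3<26/15$, this gives
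\begin{align}
(8S)^2&\geq\sqrt3\,(104+32t^3-40t^4)\nonumber\\
&\geq\sqrt3\,(100.7232+10.24t-15t^5)\label{exact}\\
&\geq174.45+17.73t-26t^5.\label{lower}
\end{align}

On the other side, $d$ is concave in $t\in[0,1]$, with endpoint
values $0$ and $-0.292$. At its maximum $t^4=0.1416$, so there
$t<0.62$ and $d=0.5664t<0.36$. Hence $d^2<0.13$ throughout, and
\begin{align}
(16\lambda+d)^2&=13.168^2+26.336\,d+d^2\nonumber\\
&\leq173.53+18.65t-26t^5.\label{upper}
\end{align}
The bound \eqref{lower} exceeds the bound \eqref{upper} by
$0.92(1-t)\geq0$.
\end{IEEEproof}

We want a test function that is comparable to $v$, whereas $g(v)/v$
is unbounded near $0$. Cutting $g$ off by a steep line repairs this
and leaves $\lambda$ unchanged.

\begin{lemma}\label{cut}
There is an absolute constant $M\geq3$ such that
\[
f(h)=\min\{g(v),Mv\}
\]
is concave on $[0,1]$ and satisfies $3v\leq f(h)\leq Mv$ and
\begin{equation}\label{sub}
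f(h^2)+f(2h-h^2)\geq2\lambda f(h).
\end{equation}
\end{lemma}
\begin{IEEEproof}
On $[0,1]$ the function $g$ is increasing and concave, with
$g(v)\geq3v$. Also, $v$ is concave in $h$. So the first two claims
hold for every $M\geq3$.

Both sides of \eqref{sub} are invariant under $h\mapsto1-h$ and
vanish at $h=0$, so let $0<h\leq\frac12$. As $h\to0$, we have
$q\to2$ and $g(qv)/g(v)\to2^{3/4}>1.68>2\lambda$. Hence there is an
$h_0\in(0,\frac12)$ such that
\[
qv\geq2\lambda v\quad\text{and}\quad g(qv)\geq2\lambda g(v)
\qquad\text{for }h\leq h_0.
\]
For these $h$ we already have $f(2h-h^2)\geq2\lambda f(h)$, whatever
$M$ is.

Take $M=4/\sqrt{h_0}$, so that $g(y)\leq My$ for $y\in[h_0^2,1]$. If
$h_0\leq h\leq\frac12$, then $qv\geq pv=4h^2(1-h^2)\geq h_0^2$. The
left side of \eqref{sub} is then $g(pv)+g(qv)$, which by
Lemma~\ref{key} is at least $2\lambda g(v)\geq2\lambda f(h)$.
\end{IEEEproof}

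\subsection{BMS channels}
The step to general channels is the concavity argument of
\cite{GHU12}.

\begin{lemma}\label{BMS}
For every BMS channel $W$ and every $n\geq0$,
\[
\mathbb E[H_n(1-H_n)]\geq\gamma\lambda^n,\qquad
\gamma=\frac3M\,I(W)(1-I(W)).
\]
\end{lemma}
\begin{IEEEproof}
Since $f$ is concave, $f(h-\delta)+f(h+\delta)$ is nonincreasing in
$\delta\geq0$. So \eqref{split} and \eqref{sub} give
\[
\mathbb E[f(H_{n+1})\mid W_n]\geq
\frac{f(H_n^2)+f(2H_n-H_n^2)}2\geq\lambda f(H_n).
\]
Hence $\mathbb E[f(H_n)]\geq\lambda^nf(H(W))$. Now apply $f\leq Mv$
on the left and $f\geq3v$ on the right.
\end{IEEEproof}

\section{Proof of Theorem~\ref{main}}\label{proof}
Write $\mathcal I=\mathcal I_{N,R}$ and $h_i=H(W_N^{(i)})$. Since
$\sum_{i=1}^N(1-h_i)=NI(W)$ and $|\mathcal I|=NR$,
\begin{align}
\mathbb E[H_n(1-H_n)]
&\leq\frac1N\sum_{i\in\mathcal I}h_i+\frac1N\sum_{i\notin\mathcal I}(1-h_i)\nonumber\\
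&=I(W)-R+\frac2N\sum_{i\in\mathcal I}h_i.\label{gap}
\end{align}
Under \eqref{sum-eps}, the bound \eqref{HE} and the Cauchy--Schwarz
inequality give $\sum_{i\in\mathcal I}h_i\leq2\sqrt{N\epsilon}$. We
also have $\lambda^n\geq N^{-1/\mu}\geq N^{-1/2}$. So, by
Lemma~\ref{BMS},
\[
I(W)-R\geq\gamma\lambda^n-4\sqrt{\epsilon/N}
\geq(\gamma-4\sqrt\epsilon)N^{-1/\mu}.
\]
Thus \eqref{Rb} holds with $\epsilon=\gamma^2/64$ and
$\alpha=\gamma/4$. Both constants are positive and depend only on
$I(W)$. \hfill\IEEEQED

\begin{remark}\label{better}
Theorem~\ref{main} also holds with $\mu=3.58$. Take
$g(v)=4v^{3/4}-0.99v$ and $\lambda=0.824$, for which
$-1/\log_2\lambda=3.5805\ldots$. Only the arithmetic at the end of
Lemma~\ref{key} changes. Identity \eqref{reduce} now holds with
$d=0.99(0.704t-t^5)$. Its maximum is at $t^4=0.1408$, where
$t<0.613$, and so $|d|<0.342$ on $[0,1]$. Using \eqref{exact} and
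$1.73205<\sqrt3<1.73206$, we get
\begin{align*}
(8S)^2&\geq174.457+17.736t-25.981t^5,\\
(16\lambda+d)^2&\leq173.935+18.378t-26.104t^5.
\end{align*}
The difference of the right sides is $0.522-0.642t+0.123t^5$. It
decreases on $[0,1]$ and equals $0.003$ at $t=1$, so it is positive.
\EEx
\end{remark}

\section{Open Problems}\label{open}
Two questions raised in \cite{GHU12} are not settled here.

1) The universal lower bound is conjectured to reach the BEC value
$\mu\approx3.627$. Any concave $f$ that is comparable to $h(1-h)$ and
satisfies \eqref{sub} with a larger $\lambda$ would improve
Theorem~\ref{main} by the same proof. We do not know whether such
functions exist for every $\lambda$ below the BEC value
$\approx0.826$.

2) Hypothesis \eqref{sum-eps} concerns the union bound, and one would
like to assume only that the block error probability is small. By
\eqref{gap}, it would suffice to derive
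$\sum_{i\in\mathcal I}h_i\leq\frac\gamma4N^{1-1/\mu}$ from that
assumption.

\end{document}
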